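\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\begin{center}
{\bf D0-D2-F1 BOUND STATES AND THE SEMICLASSICAL ENERGY-CHARGE
EXPONENTS IN TYPE IIA REDUCTION OF M-THEORY ON A $G_2$ MANIFOLD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.5cm}

We study strings and D2-branes with worldvolume flux in the background
of D6-branes wrapped on the deformed conifold, whose M-theory lift has
$G_2$ holonomy. An exact virial identity constrains the energy-charge
relation of every long, rigidly rotating brane, whatever its shape. It
gives the exponent $1/2$ for strings and $1/2$ or $2/3$ for D2-branes
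without flux, and it shows that $E\sim K$ requires D0-brane charge. When
that charge dominates, it fixes the exponent of $E-K$ to be $1/3$ or $0$.
We then construct exact bound states with all four types of membrane
behavior that were missing in ten dimensions, which establishes a
conjecture of Bozhilov. One family obeys a new relation,
$E-K\sim(n_1^2+c\ln^2K)^{1/2}$, where $n_1$ is the string charge and $c$
is fixed by the numbers of D6-branes and of spikes.

\vspace*{.5cm}\noindent {\bf Keywords:} D-brane bound states, Rotating
membranes, $G_2$ holonomy, Virial identity.

\section{Introduction}
Classical rotating strings give access to the large charge sector of
gauge/string duality \cite{GKP}. Hartnoll and N\'u\~nez \cite{HN} carried
this method over to M2-branes on manifolds of $G_2$ holonomy. They found
four kinds of dependence of the energy on a large charge $K$:
\[
E\sim K^{1/2},\qquad E\sim K^{2/3},\qquad E-K\sim K^{1/3},\qquad
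E-K\sim\ln K .
\]
On the explicit metric of \cite{BGGG}, Bozhilov \cite{B1} obtained
multi-charge versions of the first three, together with
\[
E-K\sim const,\qquad E\sim K_1+const\,K_2/K_1 .
\]
In \cite{B2} he asked which of these six behaviors survive the reduction
to type IIA theory. Within a radial ansatz, strings gave only the first,
and D2-branes without flux gave only the first two. He conjectured that
the remaining ones belong to bound states of strings and D-branes, such
as those found in flat space in \cite{BRR}. This left open both whether
such states have the required behavior and whether more general strings
or D2-branes could do the same without them.

Here we answer both questions. Our first result uses no ansatz. We derive
an identity obeyed by every rigidly rotating brane in this background,
with an explicit bound on its remainder. For long branes it shows that
string charge cannot raise the exponent of $E$ above $2/3$, so D0-brane
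charge is necessary. When the D0 charge dominates, the exponent of $E-K$
must be $1/3$ or $0$, depending only on whether the brane wraps a flat
direction. These statements hold for M2-branes too, for which the
exponents were known, to our knowledge, only from examples. The flat
space prototype is the virial relation $\av{v^2}=p/(p+1)$ for $p$-branes,
see \cite{AS,AP}. The new ingredient is a dilatation vector field adapted
to the varying M-theory circle. It makes the remainder small compared
with $E-K$, and not merely compared with $E$.

Our second result is the construction of three families of bound states
which exhibit the four missing behaviors. We rely on the known classical
equivalence of D2-branes and M2-branes \cite{T,S}. Applied to the radial
membranes of \cite{B1}, it gives D2-branes that reach the curvature
singularity of the ten dimensional metric. The solutions below can be
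placed arbitrarily far from it. They also give energy-charge relations
which appear to be new in eleven dimensions as well.

Section 2 fixes the background and section 3 the brane dynamics.
Section 4 contains the virial identity and its consequences. The bound
states are constructed in section 5, and section 6 collects the results
and their limitations.

\section{The type IIA background}
With $l=3r_0/2$ and $y=r_0\psi_2$, the eleven dimensional solution of
\cite{BGGG} is\footnote{We normalize the circle as in the vielbein (3.5)
of \cite{BGGG}.}
\begin{align}
ds_{11}^2&=d\hat s^2+C^2(dy+\cA)^2,\qquad
\cA=r_0(\cos\theta_1d\phi_1-\cos\theta_2d\phi_2),\label{m11}\\
d\hat s^2&=-dt^2+dx^Idx^I+\frac{dr^2}{C^2}
+A^2\left[(g^1)^2+(g^2)^2\right]+B^2\left[(g^3)^2+(g^4)^2\right]
+D^2(g^5)^2,\nonumber
\end{align}
where $I=1,2,3$, $r\ge3l$,
\[
A^2=\frac{(r-l)(r+3l)}{12},\quad B^2=\frac{(r+l)(r-3l)}{12},\quad
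C^2=\frac{r^2-9l^2}{r^2-l^2},\quad D=\frac r3,
\]
and
\begin{align*}
g^{1,3}&=-\sin\theta_1d\phi_1\mp
(\cos\psi_1\sin\theta_2d\phi_2-\sin\psi_1d\theta_2),\\
g^{2,4}&=d\theta_1\mp(\sin\psi_1\sin\theta_2d\phi_2+\cos\psi_1d\theta_2),\\
g^5&=d\psi_1+\cos\theta_1d\phi_1+\cos\theta_2d\phi_2 .
\end{align*}
The seven dimensional space is a smooth ${\bf R}^4\times{\bf S}^3$ with
$SU(2)^2\times U(1)$ symmetry. The angles $\theta_i$, $\phi_i$ and
$(\psi_1\pm\psi_2)/2$ are Euler angles on $SU(2)^2$. Hence a shift of
$\phi_i$ by $4\pi$, or of $\psi_1$ or $\psi_2$ by $8\pi$, acts trivially.

We take the ${\bf Z}_N$ quotient $y\sim y+2\pi R$, $R=4r_0/N$, and reduce
along $y$. The result describes $N$ wrapped D6-branes at $r=3l$:
\begin{equation}\label{m10}
ds_{10}^2=C\,d\hat s^2,\qquad e^\Phi=g_sC^{3/2},\qquad
C_{(1)}=\cA/g_s,\qquad R=g_s\sqrt{\alpha'} .
\end{equation}
The string tension $T_s=1/2\pi\alpha'$ and the D2-brane tension
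$T=1/(4\pi^2g_s\alpha'^{3/2})$ satisfy
\begin{equation}\label{units}
2\pi RT=T_s,\qquad Tl=\frac{3N}{16\pi}T_s .
\end{equation}
The metric (\ref{m10}) is singular at $r=3l$. A brane that reaches this
locus will be understood as the image of a membrane in the smooth $N=1$
space.

The Killing vector $\p_{\phi_1}-\p_{\phi_2}-2\p_{\psi_2}$ vanishes on the
subspace $\theta_1=\theta_2=0$, which is therefore totally geodesic. The
angles $\phi_i$ are redundant there, and we set them to zero. With
$\alpha=\psi_1/3$, the induced metric is
\begin{equation}\label{sub}
ds^2=-dt^2+dx^Idx^I+\frac{dr^2}{C^2}+r^2d\alpha^2+C^2dy^2 .
\end{equation}
A membrane solution in (\ref{sub}) solves all the equations of motion in
(\ref{m11}).

\section{The set-up}
\subsection{Strings and D2-branes with flux}
We first recall the dualization of \cite{T,S} in our variables. Let
$\gamma_{mn}$ be the pullback of $d\hat s^2$, let $\cF=2\pi\alpha'F$, and
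put $\sqrt{-\gamma}\,b^m=\frac12\epsilon^{mnp}\cF_{np}$. In the background
(\ref{m10}), the Born-Infeld and Wess-Zumino terms give
\[
S_{D2}=-T\int d^3\xi\sqrt{-\gamma}
\left(\sqrt{1-b^2/C^2}-\cA_mb^m\right).
\]
We impose the Bianchi identity with a multiplier $y$. This replaces $\cA$
by $Y=dy+\cA$, and the equation for $b^m$ becomes algebraic:
\begin{equation}\label{dual}
b^m=-\frac{C^2Y^m}{\sqrt{1+C^2Y^2}} .
\end{equation}
Substituting back, we get $-T\int\sqrt{-\det(\gamma_{mn}+C^2Y_mY_n)}$,
the action of a membrane in (\ref{m11}).

The momentum density conjugate to $y$ is $T\cF_{12}$. Its integral is
$Q=n_0/R$, the mass at infinity of $n_0$ D0-branes. A winding
$\Delta y=2\pi Rn_1$ represents $n_1$ dissolved fundamental strings. The
D2-branes without flux are the membranes on which $Y=0$. Fundamental
strings are the membranes tangent to $\p_y$ \cite{DHIS}. We can thus
treat all these objects together.

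We consider two classes of branes, labelled by a number $d$. For $d=2$
the brane is an arbitrary closed surface. For $d=1$ it is the product of
an arbitrary closed curve with a circle $x^1\sim x^1+L$, and we write
$\tau=TL$. Both classes occur in \cite{HN,B1,B2}.

\subsection{Rotating branes and their exponents}
In the gauge $\xi^0=t$, the membrane Hamiltonian and constraints are
\begin{equation}\label{ham}
H=\int d^2\xi\,\varepsilon,\qquad
\varepsilon=\sqrt{\Pi^2+T^2\det h},\qquad \Pi\cdot\p_iX=0\quad(i=1,2).
\end{equation}
Here $h_{ij}=\p_iX\cdot\p_jX$, and the products are taken in the spatial
part $g$ of (\ref{m11}). We assume that $X$ and $\Pi$ are smooth and that
$\varepsilon>0$. Folds and cusps, where $\det h=0$, are allowed. The
velocity $w=\dot X=\Pi/\varepsilon$ is normal to the brane, and
$1-w^2=T^2\det h/\varepsilon^2$. We denote energy averages by
\[
\av{f}=\frac1E\int d^2\xi\,\varepsilon f .
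\]

A solution is {\it rigidly rotating} if its time evolution is, up to a
smooth reparametrization, the flow of a Killing vector $U=\Omega^aU_a$:
\[
\dot X=U+\lambda^i\p_iX .
\]
The $U_a$ generate $SU(2)^2$, the shifts of $y$, and the rotations of the
unwrapped flat directions. Their charges are $J_a=\int\Pi\cdot U_a$, and
$Q$ is one of them. Static D2-branes with flux are included, with
$U\propto\p_y$. We work in the rest frame. A momentum ${\bf P}$ along the
unwrapped flat directions is restored by $E^2\to E^2-{\bf P}^2$.

By Hamilton's equations, a rigidly rotating solution is a critical point
of $H-\Omega^aJ_a-\int\lambda^i\,\Pi\cdot\p_iX$. Therefore
$dE=\Omega^adJ_a$ along any smooth family of them. We define
\begin{equation}\label{expo}
\nu=\frac{\Omega^aJ_a}{E},\qquad \mu=\frac{\Omega^aJ_a-Q}{E-Q}.
\end{equation}
These are the local degrees of homogeneity of $E$ and $E-Q$ in the
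charges. Along a family in which all charges are proportional to $K$,
\[
\nu=\frac{d\ln E}{d\ln K},\qquad \mu=\frac{d\ln(E-Q)}{d\ln K}.
\]
The four behaviors not obtained in \cite{B2} all have $\nu\to1$.

Next we introduce the one-form $\vartheta=C^2(dy+\cA)$, which is dual to
$\p_y$ and has norm $C<1$, and set
\[
q=\vartheta(w)=\frac{T\cF_{12}}{\varepsilon},\qquad
s=h^{ij}\,\vartheta(\p_iX)\,\vartheta(\p_jX).
\]
Thus $q$ is the D0 charge per unit energy, and $s$ measures the string
density. Traces with $h^{ij}$ will always be multiplied by $1-w^2$, and
these products vanish where $\det h=0$. The constraints give
$\Pi\cdot U=\varepsilon w^2$, so
\begin{equation}\label{numu}
\nu=\av{w^2},\qquad \frac QE=\av q,\qquad
\mu=\frac{\nu-\av q}{\av{1-q}} .
\end{equation}
Since $w$ is normal to the brane, $s+q^2/w^2\le C^2$. With $w^2\le1$,
this yields
\begin{equation}\label{ineq}
q^2\le w^2,\qquad 0\le s\le1-q^2,\qquad
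1-q^2\ge1-C^2=\frac{8l^2}{r^2-l^2}.
\end{equation}
These inequalities also hold where $w=0$.

\section{General rotating strings and D2-branes\\ and their semiclassical
limits}
\subsection{The virial identity}
Consider the vector field
\begin{equation}\label{V}
V=x^I\p_I+f(r)\p_r,\qquad f=r-\frac{9l^2}{r},
\end{equation}
with $x^1\p_1$ omitted for $d=1$. It commutes with all the $U_a$. It is
smooth at $r=3l$, where $f\p_r$ is a smooth multiple of the Euler vector
field of ${\bf R}^4$. The function $f$ is chosen so that
\begin{equation}\label{key}
fC'/C=1-C^2
\end{equation}
holds exactly.

The tensor $S=\frac12\mathcal{L}_Vg$ is diagonal in the frame of
(\ref{m11}). Its eigenvalues on the $G_2$ manifold are $f'-fC'/C$,
$fA'/A$, $fB'/B$, $fD'/D$ and $fC'/C$. By (\ref{key}),
\begin{equation}\label{S}
S=g-(2-d)\,dx^1\otimes dx^1-\vartheta\otimes\vartheta+\Delta,
\end{equation}
where $\Delta$ annihilates $\p_y$ and $\p_I$. The other eigenvalues of
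$\Delta$ are
\[
\Delta_r=\frac{l^2C^2}{r^2},\quad
\Delta_A=-\frac lr\,\frac{r+3l}{r-l},\quad
\Delta_B=\frac lr\,\frac{r-3l}{r+l},\quad
\Delta_D=-\frac{9l^2}{r^2}.
\]
For $r\ge3l$, each of them is at most $3l/r$ in absolute value.

The quantity $\mathcal{D}=\int\Pi\cdot V$ generates the flow of $V$. Under
this flow $\delta\Pi^2=-2S(\Pi,\Pi)$ and
$\delta\det h=2\det h\,\tr_hS$, where
$\tr_hS=h^{ij}S(\p_iX,\p_jX)$. Hence
\[
\dot{\mathcal{D}}=-\delta H=E\av{S(w,w)-(1-w^2)\,\tr_hS}.
\]
Now $\mathcal{D}$ is invariant under reparametrizations and under the flow
of $U$. It is therefore constant on a rigidly rotating solution. From
(\ref{S}) we have $S(w,w)=w^2-q^2+\Delta(w,w)$ and
$\tr_hS=d-s+\tr_h\Delta$. Using (\ref{numu}), we arrive at the exact
identity
\begin{equation}\label{vir}
(d+1)\nu=d+\av{q^2}-\av{(1-w^2)s}+\cR,
\end{equation}
with $\cR=\av{(1-w^2)\,\tr_h\Delta-\Delta(w,w)}$.

To bound $\cR$, note that $|\tr_h\Delta|\le3dl/r$. The part of $w$
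orthogonal to $\p_y$ has squared norm $w^2-q^2/C^2\le w^2-q^2$, so
$|\Delta(w,w)|\le(3l/r)(w^2-q^2)$. Finally,
$d(1-w^2)+w^2-q^2\le d(1-q^2)$. Together these give
\begin{equation}\label{rem}
|\cR|\le3d\av{\frac lr\,(1-q^2)} .
\end{equation}

\subsection{Long branes}
We call a family of solutions {\it long} if $\av{l/r}\to0$, that is, if
the fraction of the energy inside any fixed radius tends to zero. This is
the form which the semiclassical limit $r_{max}\to\infty$ of \cite{B2}
takes for a brane of general shape.

For a fundamental string, $d=2$, $q=0$ and $s=C^2$. Then (\ref{vir})
reads $2\nu-1=\av{(1-w^2)(1-C^2)}+\cR$. Since $1-C^2\le3l/r$,
\begin{equation}\label{str}
\left|\nu-\tfrac12\right|\le\tfrac92\av{l/r}.
\end{equation}
For a D2-brane without flux, $q=s=0$, and
\begin{equation}\label{d2}
\left|\nu-\frac{d}{d+1}\right|\le2\av{l/r}.
\end{equation}
So the exponents found in \cite{B2} are the only possible ones for long
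rotating strings and for long rotating D2-branes without flux.

For arbitrary flux we use $0\le\av{(1-w^2)s}\le1-\nu$ in (\ref{vir}), and
obtain
\begin{equation}\label{gen}
\frac{d-1+\av{q^2}}{d}-3\av{l/r}\;\le\;\nu\;\le\;
\frac{d+\av{q^2}}{d+1}+2\av{l/r}.
\end{equation}
If the magnetic field vanishes, then $q=0$. A long family with charges
proportional to $K\to\infty$ then has $E\le K^{2/3+o(1)}$, whatever its
string charge. More generally, for a long family
\begin{equation}\label{nec}
\nu\to1\quad\Longleftrightarrow\quad\av{q^2}\to1 .
\end{equation}
Each of the four missing behaviors therefore requires dissolved D0-branes
or anti-D0-branes, and these must carry almost all the energy.

\subsection{Branes dominated by D0 charge}
We now take $Q>0$ and put $\eta=1-q$, so that $0<\eta<2$ and
$E-Q=E\av\eta$. Subtract $(d+1)\av q$ from both sides of (\ref{vir}), and
use $d+q^2-(d+1)q=(d-1)\eta+\eta^2$. By (\ref{numu}), the result is
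\begin{equation}\label{vir2}
\left[(d+1)\mu-(d-1)\right]\av\eta=\av{\eta^2-(1-w^2)s}+\cR .
\end{equation}
From (\ref{ineq}), $0\le(1-w^2)s\le(1-q^2)^2\le4\eta^2$. The first term on
the right is thus bounded in absolute value by
$3\av{\eta^2}\le3\sqrt2\av{\eta^{3/2}}$. The last inequality in
(\ref{ineq}) gives $8l^2/r^2\le1-q^2\le2\eta$, so (\ref{rem}) implies
$|\cR|\le3d\av{\eta^{3/2}}$. As $(3\sqrt2+3d)/(d+1)<4$ for $d=1,2$, every
rigidly rotating brane obeys
\begin{equation}\label{mu}
\left|\mu-\frac{d-1}{d+1}\right|\le4\chi,\qquad
\chi=\frac{\av{(1-q)^{3/2}}}{\av{1-q}} .
\end{equation}

We call a family {\it D0 dominated} if $\chi\to0$. This holds in
particular when $q\to1$ uniformly on the brane. For such a family, with
charges proportional to $Q\to\infty$, integration of (\ref{mu}) gives
\begin{equation}\label{class}
E-Q=Q^{1/3+o(1)}\quad(d=2),\qquad E-Q=Q^{o(1)}\quad(d=1).
\end{equation}
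These exponents do not depend on the shape of the brane, on its angular
momenta, or on its string charge.

\section{Bound state solutions, conserved charges\\ and their semiclassical
limits}
The first two families below are invariant under a two-torus. By the
principle of symmetric criticality \cite{Pal}, it is enough to solve the
equations of (\ref{ham}) restricted to the invariant configurations.

\subsection{Toroidal D0-D2 bound states}
Let the membrane wrap $0\le\phi_1,\phi_2<4\pi$, with all other coordinates
depending only on $t$. The constraints set $P_{\phi_1}=P_{\phi_2}=0$, and
\[
H^2=\frac{Q^2}{C^2}+|P-Q\cA|^2+(16\pi^2T)^2\det h .
\]
Here $P$ stands for the momenta other than $Q$, the norm is that of
$d\hat s^2$, and
\begin{align*}
h_{ii}&=(A^2+B^2)\sin^2\theta_i+(D^2+r_0^2C^2)\cos^2\theta_i,\\
h_{12}&=(A^2-B^2)\cos\psi_1\sin\theta_1\sin\theta_2
+(D^2-r_0^2C^2)\cos\theta_1\cos\theta_2 .
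\end{align*}
We choose $\theta_1=\theta_2=\pi/2$, $\psi_1=0$ and $P=0$. The second term
of $H^2$ then vanishes together with its first derivatives. The third
term is even in $\psi_1$, and is unchanged when both $\cos\theta_i$ change
sign. Hence $H$ is stationary in all the angles, and only the radial
equation remains.

With $u=r^2-9l^2$ we have $\det h=4A^2B^2=u(u+8l^2)/36$. Therefore
\[
H^2=Q^2\left(1+\frac{8l^2}{u}\right)+\frac{M^2}{16l^4}\,u(u+8l^2),\qquad
M=\frac{32\pi^2}{3}Tl^2 .
\]
This function of $u>0$ has a single critical point, a minimum. Writing
$u=4l^2z^2$ there, we find the exact relation
\begin{equation}\label{torus}
Q=Mz^2\sqrt{1+z^2},\qquad E=Mz(z^2+2),\qquad r=l\sqrt{9+4z^2}.
\end{equation}
In ten dimensions this is a static, smooth, toroidal D2-brane with a
uniform magnetic field. For $z\to\infty$ it recedes from the D6-branes,
and
\begin{equation}\label{third}
E-Q=\frac32M^{2/3}Q^{1/3}-\frac18M^{4/3}Q^{-1/3}+O(M^2/Q).
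\end{equation}
This is the behavior $E-K\sim K^{1/3}$.

The solution provides a test of section 4. From (\ref{torus}),
$\nu=d\ln E/d\ln Q=(z^2+1)/(z^2+2)$. On the other hand, $s=0$,
$q^2=C^2w^2$, $\Delta(w,w)=0$ and $\Delta_A+\Delta_B=C^2-1$, so
(\ref{vir}) reduces to $2\nu=1+C^2$. The two agree, because
$C^2=z^2/(z^2+2)$.

\subsection{Tubular D0-D2-F1 bound states}
In the subspace (\ref{sub}), take a membrane which wraps $x^1$ and has
\[
r=r(t),\qquad \alpha=\alpha_0(t)+\frac{8\pi m}{3}\sigma,\qquad
y=y_0(t)+2\pi Rn_1\sigma,\qquad 0\le\sigma\le1,
\]
with integers $m\ge1$ and $n_1$. It is a cylindrical D2-brane carrying
D0-branes and $n_1$ strings along its axis. Its flat space analogues are
the supertube \cite{MT} and the membrane rotating in one plane of
\cite{BRR}. Supertubes on special holonomy spaces without Ramond-Ramond
flux were studied in \cite{GMSV}.

Let $J$ be the momentum conjugate to $\alpha$, and put
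$\kappa=8\pi m\tau/3$ and $j=|J|/Q$. The constraint in (\ref{ham}) is
$\frac{8\pi m}{3}J+2\pi Rn_1Q=0$, so that $\kappa j=T_sL|n_1|$. The
Hamiltonian is given by
\begin{equation}\label{Htube}
H^2=C^2P_r^2+Q^2+\frac{8l^2Q^2}{u}+\frac{j^2Q^2}{r^2}
+\kappa^2r^2+\kappa^2j^2C^2 .
\end{equation}
At $P_r=0$ it diverges for $u\to0$ and for $u\to\infty$. It therefore has
a minimum, which is an exact solution with constant $r$.

We get a lower bound on the minimum by replacing $u$ with $r^2$ and
dropping the last term. We get an upper bound by replacing $1/r^2$ with
$1/u$ and $C$ with $1$. Both minimizations are elementary. With
$\varrho=\sqrt{8l^2+j^2}$, they give
\begin{equation}\label{tube}
0\le E^2-Q^2-2\kappa\varrho\,Q\le\kappa^2(\varrho^2+l^2).
\end{equation}
It follows that $|E-Q-\kappa\varrho|\le\kappa^2\varrho^2/Q$. Also,
(\ref{Htube}) implies $r^2\ge\varrho^2Q^2/(E^2-Q^2)$, so the tube is far
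from the D6-branes when $Q\gg\kappa\varrho$.

For $n_1=0$ the upper bound is attained:
\begin{equation}\label{tube0}
E^2=Q^2+4\sqrt2\,\kappa l\,Q+9\kappa^2l^2 .
\end{equation}
Unlike a supertube, this tube has no angular momentum. It is held up by
the repulsion between the D0-branes and the D6-branes.

There are two semiclassical limits. If $Q\to\infty$ at fixed $m$ and
$n_1$, then (\ref{units}) gives $2\sqrt2\kappa l=\sqrt2\,mNT_sL$, and
\begin{equation}\label{const}
E-Q=T_sL\sqrt{n_1^2+2m^2N^2}+O(1/Q).
\end{equation}
This is the behavior $E-K\sim const$. If instead $l\ll j\ll Q/\kappa$,
then
\begin{equation}\label{ratio}
E=Q+\kappa\frac{|J|}{Q}
\left[1+O\!\left(\frac{l^2}{j^2}\right)
+O\!\left(\frac{\kappa j}{Q}\right)\right].
\end{equation}
This is the behavior $E\sim K_1+const\,K_2/K_1$. The two are thus limits
of one family.

\subsection{Spiky D0-D2-F1 bound states}
Finally, let the membrane wrap $x^1$ in (\ref{sub}) at constant $\alpha$.
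When $\varepsilon=T$, its equations are those of a string of tension
$\tau$ in conformal gauge, with constraints $\dot X\cdot X'=0$ and
$\dot X^2+X'^2=1$. As for the spiky strings of \cite{K,KRT}, we set
\[
r=r(\zeta),\qquad y=vt+\tilde y(\zeta),\qquad \zeta=\sigma-pvt,
\qquad 0\le p<1/v<1 .
\]
We claim that a solution is given by
\begin{equation}\label{spiky}
\tilde y'=\frac{p\,(1-v^2C^2)}{C^2(1-p^2v^2)},\qquad
r'^2=\frac{(1-v^2C^2)(C^2-p^2)}{(1-p^2v^2)^2}.
\end{equation}
Indeed, (\ref{spiky}) implies $(1-p^2v^2)X'^2=1-v^2C^2$ and
$C^2\tilde y'=pX'^2$. Since $\dot X=v\p_y-pvX'$, both constraints follow.
The equation for $y$ says that $pvC^2\dot y+C^2\tilde y'$ is constant, and
this combination equals $p$. The equation for $r$ then follows by
differentiating the constraints where $r'\ne0$, and by continuity at the
turning points.

The radius oscillates between $r_-$ and $r_+$, where $C(r_-)=p$ and
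$C(r_+)=1/v$:
\[
r_-^2=l^2\,\frac{9-p^2}{1-p^2},\qquad r_+^2=9l^2+\frac{8l^2}{v^2-1}.
\]
We take $n$ full oscillations, so that there are $n$ spikes at $r_+$. By
(\ref{dual}), the ten dimensional object is a static folded D2-brane. Each
of its $2n$ sheets extends along $x^1$ and $r_-\le r\le r_+$, and carries
\[
|\cF_{tx^1}|=p,\qquad
|\cF_{rx^1}|=v\sqrt{\frac{C^2-p^2}{1-v^2C^2}} .
\]
For $p$ close to $1$, the whole brane lies at $r\gg l$.

The charges are $E=\tau\oint d\zeta$ and $Q=\tau\oint q\,d\zeta$, where
$q=C^2\dot y=v(C^2-p^2)/(1-p^2v^2)$. To evaluate them we use
\[
\frac{1-v^2C^2}{C^2-p^2}=\Lambda^2\,\frac{r_+^2-r^2}{r^2-r_-^2},\qquad
\Lambda=\frac{a_p}{\sqrt{r_+^2-9l^2}},\qquad
a_p=\frac{2\sqrt2\,l}{\sqrt{1-p^2}} .
\]
The integrals of Appendix A, with modulus $k^2=1-r_-^2/r_+^2$, then give
\begin{align}
E-vQ&=2n\tau\int_{r_-}^{r_+}\!\sqrt{\frac{1-v^2C^2}{C^2-p^2}}\,dr
=2n\tau\Lambda r_+\left({\bf K}-{\bf E}\right),\label{F}\\
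Q&=2n\tau v\int_{r_-}^{r_+}\!\sqrt{\frac{C^2-p^2}{1-v^2C^2}}\,dr
=\frac{2n\tau vr_+}{\Lambda}\left[{\bf E}-(1-k^2){\bf K}\right].\label{Q}
\end{align}
For $p>0$ we write $C^{-2}=1+8l^2/(r^2-9l^2)$ in
$\Delta y=\oint\tilde y'd\zeta$, and obtain
\begin{equation}\label{wind}
\Delta y=\frac p\tau(E-vQ)+16nl^2p\Lambda\int_{r_-}^{r_+}
\sqrt{\frac{r_+^2-r^2}{r^2-r_-^2}}\,\frac{dr}{r^2-9l^2}.
\end{equation}
Since $r_-^2-9l^2=p^2a_p^2$, the estimate (\ref{A3}) shows that the last
term is at most $8\pi nl\Lambda r_+/3a_p$. It stays bounded as
$r_+\to\infty$.

The brane is closed when $\Delta y=2\pi Rn_1$. At fixed $p>0$, $\Delta y$
is continuous in $r_+$ and tends to infinity with it. Hence closed
solutions exist for every sufficiently large integer $n_1$. For $p=0$ and
$n=2$, the solution is a folded segment passing smoothly through the
center of the $(r,y)$ disc, and it is closed for every $r_+$.

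The semiclassical limit is $r_+\to\infty$ at fixed $p$ and $n$. From
(\ref{F}), (\ref{Q}) and (\ref{A2}),
\[
E-vQ=2n\tau a_p\left(\ln\frac{4r_+}{r_-}-1\right)+o(1),\qquad
Q=\frac{2n\tau r_+^2}{a_p}\,[1+o(1)] .
\]
As $v-1=4l^2/r_+^2+O(r_+^{-4})$, we also have
$(v-1)Q\to n\tau a_p(1-p^2)$. Adding this to $E-vQ$ gives
\begin{equation}\label{log}
E-Q=n\tau a_p\left[\ln\frac{8a_pQ}{n\tau r_-^2}-1-p^2\right]+o(1),
\end{equation}
which is the behavior $E-K\sim\ln K$. In particular, for $p=0$ and $n=2$,
\begin{equation}\label{log0}
E-Q=\frac{3\sqrt2}{4\pi}NT_sL
\left[\ln\frac{8\sqrt2\,Q}{9\tau l}-1\right]+o(1).
\end{equation}
This is the type IIA form of the logarithm obtained in \cite{HN} from
membranes extended along a flat direction. Its coefficient is proportional
to the number of D6-branes and does not depend on $g_s$.

For $p>0$ we can trade $p$ for the string charge. By (\ref{wind}) and
(\ref{log}),
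\[
T_sLn_1=p\,(E-Q)+O(1),\qquad
\sqrt{1-p^2}\,(E-Q)=2\sqrt2\,n\tau l\ln\frac{Q}{\tau l}+O(1).
\]
Eliminating $p$ and using (\ref{units}), we obtain
\begin{equation}\label{sqrtlog}
E-Q=T_sL\sqrt{n_1^2+\frac{9n^2N^2}{32\pi^2}\ln^2\frac{Q}{\tau l}}\;+O(1).
\end{equation}
This relation interpolates between the logarithm (\ref{log0}) and the sum
of the D0-brane and string masses. It has the same form as the relation
for long strings with two spins in $AdS_5\times S^5$ \cite{BGK,FTT}, with
the string charge in place of the $S^5$ momentum.

All three families are D0 dominated. For the first two, $q=Q/E$ is
constant on the brane and tends to $1$. For the third,
$1-q\le(1-C^2)/(1-p^2v^2)$. By (\ref{spiky}),
$\oint(1-q)^{3/2}d\zeta$ is then at most a constant times $r_+I_{-1}$, in
the notation of Appendix A, and this is bounded. Since
$\tau\oint(1-q)d\zeta=E-Q$, we get $\chi=O(1/\ln Q)$.

\section{Comments and conclusions}
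We have determined the semiclassical exponents of rigidly rotating branes
in the background (\ref{m10}) without assuming anything about their shape.
For long families, the bounds (\ref{str}), (\ref{d2}), (\ref{gen}) and
(\ref{mu}) give the following limits.
\begin{center}
\begin{tabular}{l|c|c}
 & closed ($d=2$) & wrapping $x^1$ ($d=1$)\\ \hline
fundamental string & $\nu=1/2$ & \\
D2 without flux & $\nu=2/3$ & $\nu=1/2$\\
D2-F1, no magnetic field & $1/2\le\nu\le2/3$ & $0\le\nu\le1/2$\\
D0 dominated & $\nu=1$, $\mu=1/3$ & $\nu=1$, $\mu=0$
\end{tabular}
\end{center}
The four behaviors that were not found in \cite{B2} are realized by the
bound states of section 5:
\begin{align*}
&E-Q\simeq\tfrac32M^{2/3}Q^{1/3},&
&E-Q\simeq T_sL\sqrt{n_1^2+2m^2N^2},\\
&E\simeq Q+\kappa|J|/Q,&
&E-Q\simeq T_sL\sqrt{n_1^2+\tfrac{9n^2N^2}{32\pi^2}\ln^2(Q/\tau l)} .
\end{align*}
Together with the solutions of \cite{B2}, they account in ten dimensions
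for all six types of membrane behavior listed in the introduction. Bound
states are therefore sufficient, as conjectured. By (\ref{nec}) they are
also necessary for long branes, and the constituent that matters is the
D0-brane.

Our comparison with \cite{B1} concerns the types of behavior and not the
numerical coefficients. The three unmatched membrane relations, as quoted
in \cite{B2}, contain three different coefficients in front of $P_+^2$,
where $P_+$ is the momentum conjugate to $\psi_2$. Only the last of them
agrees with the D0-brane mass $Q=3P_+/2l$.

The analysis is classical and treats the branes as probes. We have not
examined the stability of the solutions under general perturbations. The
inequalities of section 4 hold for every rigidly rotating brane, but they
fix the exponents only when $\av{l/r}$ or $\chi$ is small. In particular,
they do not classify families that keep a finite fraction of their energy
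near the D6-branes.

The virial argument uses the geometry only through (\ref{S}), the bound on
$\Delta$ and the falloff of $1-C^2$. A natural next step is to construct
the analogue of (\ref{V}) for the other $G_2$ metrics with a finite circle
at infinity considered in \cite{HN}.

\appendix
\section{Elliptic integrals}
For $0<r_-<r_+$, define
\[
I_c=\int_{r_-}^{r_+}\frac{r^c\,dr}{\sqrt{(r_+^2-r^2)(r^2-r_-^2)}},\qquad
k^2=1-\frac{r_-^2}{r_+^2}.
\]
The substitution $r^2=r_+^2(1-k^2\sin^2\varphi)$ gives
\begin{equation}\label{A1}
I_0=\frac{{\bf K}(k)}{r_+},\qquad I_2=r_+{\bf E}(k),\qquad
I_{-1}=\frac{\pi}{2r_+r_-},
\end{equation}
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of the
first and second kind. The integrals in (\ref{F}) and (\ref{Q}) equal
$\Lambda(r_+^2I_0-I_2)$ and $(I_2-r_-^2I_0)/\Lambda$. For
$k'=r_-/r_+\to0$,
\begin{equation}\label{A2}
{\bf K}=\ln(4/k')+O(k'^2\ln k'),\qquad {\bf E}=1+O(k'^2\ln k').
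\end{equation}
For $r_->3l$, the substitution $r=r_-/\sqrt{1-\omega^2}$ gives
\begin{equation}\label{A3}
\int_{r_-}^\infty\frac{dr}{(r^2-9l^2)\sqrt{r^2-r_-^2}}
=\int_0^1\frac{d\omega}{r_-^2-9l^2+9l^2\omega^2}
\le\frac{\pi}{6l\sqrt{r_-^2-9l^2}} .
\end{equation}

\end{document}
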